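\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\wt}{\operatorname{wt}}

\title[Maximal monodromy of the cactus group]{Maximal monodromy of the cactus group on shifted tableaux and on tensor products of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cactus group acts on shifted tableau crystals by partial Sch\"utzenberger involutions, and on tensor products of Kashiwara crystals by the commutor. We study these actions for shifted tableaux with boundedly many rows and bounded letter multiplicities, and for long tensor products of crystals of any simple Lie algebra. When the shape or the weight stays away from the boundary of its range, we prove that one orbit of the pure cactus group contains all but an exponentially small proportion of the elements, and that the group induced on it is alternating or symmetric. We exclude only representations of $SO_{2m+1}$ and data fixed by a diagram automorphism. The main tool is a cactus analogue of the Conway--Parker theorem on braid orbits.
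\end{abstract}

\keywords{Shifted tableaux, crystal bases, cactus group, monodromy, Bethe vectors}
\maketitle

\section{Introduction}

The partial Sch\"utzenberger involutions on Young tableaux generate the Berenstein--Kirillov group \cite{BK}, which is a quotient of the cactus group $J_n$ \cite{CGP}. More generally, for a simple Lie algebra $\mathfrak g$, the crystal commutor makes the pure cactus group $PJ_n$ act on the highest weight elements of any product $B(\lambda_1)\otimes\cdots\otimes B(\lambda_n)$ \cite{HK}. This action is the monodromy of the Bethe vectors of the real Gaudin model \cite{HKRW}. Rodrigues \cite{Ro1,Ro2} constructed a similar action on the shifted tableau crystal of Gillespie, Levinson and Purbhoo \cite{GLP}. In each case one would like to know the orbits, and the permutation groups induced on them.

Recently, Liao and Rybnikov \cite{LR} answered this for standard Young tableaux, that is, for the vector representation in type $A$. There the image of $J_n$ is alternating or symmetric, unless the shape is a hook or is self-conjugate. For larger weights even transitivity fails. Borodin \cite{Bo} found several invariants for $\mathfrak{sl}_2$, and classified the orbits when $n=3$, when one weight is $1$, and when all weights are $2$. We know of no comparable result for general highest weights, or for shifted semistandard tableaux.

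We show that, for large $n$, the action is as large as possible outside a negligible set. Take either shifted tableaux with $d$ rows and bounded letter multiplicities, or highest weight elements of a tensor product whose factors come from a fixed finite list. Suppose that the shape or total weight, and the frequencies of the factors, stay a fixed proportion away from the boundary of their range (Definition \ref{def:regular}). Then \emph{one orbit of $PJ_n$ contains a proportion at least $1-e^{-cn}$ of the elements, and $PJ_n$ induces on it the alternating or the symmetric group} (Theorem \ref{teo:main}). For shifted tableaux there are no further hypotheses. For tensor products we exclude representations of $SO_{2m+1}$ and data fixed by a diagram automorphism. Small orbits do occur (Example \ref{ex:small}), so the exceptional set cannot be removed. We also obtain an exact statement, valid for all weights: after one fixed highest weight element is prefixed, the weight and the list of factors are the only invariants (Theorem \ref{teo:stable}).

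The latter result is modelled on the Conway--Parker theorem for braid groups \cite[Appendix]{FV}. The idea of applying such a theorem to tuples, in order to get multiple transitivity, comes from the work of Roberts and Venkatesh on Hurwitz spaces \cite{RV}. The paper is arranged as follows. Section \ref{sec:back} recalls the two actions. In Section \ref{sec:moves} we describe both by local moves on lattice paths, and compute these moves near a wall of the Weyl chamber. Section \ref{sec:stable} classifies the stable orbits, and Section \ref{sec:main} proves the main result.

\section{Background}\label{sec:back}

We collect here the definitions and the known results that we use.

\begin{defin}[\cite{HK}]
The \emph{cactus group} $J_n$ is generated by involutions $s_{p,q}$, for $1\le p<q\le n$. Generators with disjoint intervals commute, and $s_{p,q}s_{k,l}=s_{p+q-l,p+q-k}s_{p,q}$ if $[k,l]\subseteq[p,q]$. The \emph{pure cactus group} $PJ_n$ is the kernel of the surjection $J_n\to\mathfrak S_n$ that sends $s_{p,q}$ to the reversal of $[p,q]$.
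\end{defin}

The equations $s_{1,p+1}=t_1(t_2t_1)\cdots(t_p\cdots t_1)$ define elements $t_1,\dots,t_{n-1}$, which also generate $J_n$.

\subsection{The crystal commutor}

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_i$, $i\in I$, and put $h_i(\kappa)=\langle\kappa,\alpha_i^\vee\rangle$. We write $h_i(b)$ for $h_i(\wt b)$. The crystal $B(\lambda)$ has highest weight element $u_\lambda$. We follow Kashiwara's convention, so $e_i$ acts on the left factor of $a\otimes b$ if and only if $\varphi_i(a)\ge\varepsilon_i(b)$.

The commutors $\sigma_{A,B}:A\otimes B\to B\otimes A$ are natural isomorphisms, and they define an action of $J_n$ on $B^{\otimes n}$ for every normal crystal $B$ \cite{HK}. Consider the \emph{local move} (see \cite{We})
\[
\tau_{A;B,C}=\sigma_{B,A\otimes C}\circ(\sigma_{A,B}\otimes 1):A\otimes B\otimes C\longrightarrow A\otimes C\otimes B .
\]
The element $t_p$ acts on the first $p+1$ factors as $\tau_{B^{\otimes(p-1)};B,B}$. The coboundary axioms give
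\begin{equation}\label{eq:cable}
\tau_{A;C,B}=\tau_{A;B,C}^{-1},\qquad
\tau_{A;B,C\otimes C'}=\tau_{A\otimes C;B,C'}\circ(\tau_{A;B,C}\otimes1).
\end{equation}

We need the following facts from \cite{Ka}. Let $\mathbf 1_\lambda$ be the one-element crystal of weight $\lambda$ with $\varepsilon_j=\varphi_j=-\infty$. Then $B(\lambda)$ embeds in $B(\infty)\otimes\mathbf 1_\lambda$, compatibly with all $e_j$, and we regard it as a subset of $B(\infty)$. Let $*$ be Kashiwara's involution of $B(\infty)$. Let $B_i=\{b_i(m)\}_{m\in\mathbb Z}$ be the elementary crystal, where $b_i(m)$ has weight $m\alpha_i$, $\varphi_i=-\varepsilon_i=m$, and $\varepsilon_j=\varphi_j=-\infty$ for $j\neq i$. There is a strict embedding
\[
\Psi_i:B(\infty)\to B(\infty)\otimes B_i,\qquad \Psi_i(a^*)=(e_i^la)^*\otimes b_i(-l),\quad l=\varepsilon_i(a).
\]

\begin{teo}[\cite{KT}]\label{teo:KT}
If $u_\kappa\otimes a$ is a highest weight element of $B(\kappa)\otimes B(\lambda)$, then the commutor sends it to $u_\lambda\otimes a^*$.
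\end{teo}

\subsection{Shifted tableaux and row sequences}\label{sub:shifted}

Let $\nu$ be a strict partition. The shifted tableau crystal $\mathcal B(\nu,n)$ consists of the semistandard shifted tableaux of shape $\nu$ in the alphabet $1'<1<\cdots<n'<n$ that are in canonical form: for each $p$, the first $p$ or $p'$ in the row reading word is unprimed \cite{GLP}. Standardization numbers, for $p=1,\dots,n$ in turn, the entries $p'$ from top to bottom and then the entries $p$ from left to right.

The \emph{row sequence} of a standard shifted tableau lists the rows containing $1,2,3,\dots$. Thus a sequence of positive integers is a row sequence exactly when the weight of every prefix is a strict partition. A \emph{hook word} with $j$ \emph{ascents} is a sequence
\[
r_1<\cdots<r_{j+1}\ge r_{j+2}\ge\cdots\ge r_k .
\]
Standardization identifies the tableaux of weight $\mu$ with the row sequences $b_1b_2\cdots b_n$ in which $b_p$ is a hook word of length $\mu_p$ \cite[Section 2]{Ro2}. For instance, the tableau with rows $1\,1\,1\,2'\,2\,3$ and $2\,3\,3$ corresponds to $111\,|\,121\,|\,221$.

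By \cite[Theorem 4.4]{Ro1}, $J_n$ acts on $\mathcal B(\nu,n)$, with $s_{p,q}$ acting as the partial Sch\"utzenberger involution $\eta_{p,q}$. This changes only $b_p,\dots,b_q$, and reverses the list of their lengths. The primed operators $E_p'$ and $F_p'$ keep the row sequence and move the cut between $b_p$ and $b_{p+1}$ one place to the right and to the left, respectively. They give $\emptyset$ unless both new pieces are hook words. By \cite[Lemma 4.2]{Ro1},
\begin{equation}\label{eq:primed}
E_p'\,\eta_{p,p+1}=\eta_{p,p+1}\,F_p' .
\end{equation}

The element $t_p$ acts by shifted tableau switching \cite{CNO} of the letters $p$ and $p+1$, and it may be computed on the standardization by a growth diagram \cite{Ro2}. In terms of row sequences, each term of $b_{p+1}$, from first to last, is carried leftwards across $b_p$ by \emph{elementary moves}. An elementary move exchanges two adjacent terms if the result is a row sequence, and otherwise leaves the sequence unchanged. The latter happens only for terms $i,i+1$ following a prefix of weight $\kappa$ with $\kappa_i-\kappa_{i+1}=1$.

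\section{Paths and local moves}\label{sec:moves}

We treat two settings together. Each has a finite non-empty set $\Lambda$ of \emph{types} and a finite crystal $B$ of \emph{steps}.

\textbf{(C)} $\Lambda$ consists of non-zero dominant weights of $\mathfrak g$, and $B=\bigsqcup_{\lambda\in\Lambda}B(\lambda)$. The steps in $B(\lambda)$ have type $\lambda$, and we put $o_\lambda=u_\lambda$. A word in $B$ is a \emph{path} if it is a highest weight element.

\textbf{(S)} $\Lambda$ consists of positive integers, $d\ge2$, and $B$ is the set of hook words in $\{1,\dots,d\}$ with length in $\Lambda$. The type of a step is its length, and $o_k=1^k$. A word in $B$ is a \emph{path} if it is a row sequence. The operators of $\mathfrak{gl}_d$ on words preserve ascent sets, so $B$ is a $\mathfrak{gl}_d$-crystal. The steps of length $k$ with $j$ ascents form a connected component, with highest element $12\cdots(j+1)1^{k-j-1}$.

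In both settings $J_n$ acts on the paths of length $n$. It preserves their weight and permutes their types through $\mathfrak S_n$. The \emph{heights} of a word $x$ are $H_i(x)=h_i(x)$ in (C), and $H_i(x)=h_i(x)-1$ in (S). If a path $x$ has non-negative heights, then $xb$ is a path if and only if $\varepsilon_i(b)\le H_i(x)$ for all $i$, and in that case $xb$ again has non-negative heights.

For each $\lambda\in\Lambda$ there is a path $u$, with steps in the component of $o_\lambda$, such that all $h_i(u)>0$. In (S), take $u=(1^k)^d(2^k)^{d-1}\cdots(d^k)$. In (C), this holds because every irreducible representation of the adjoint group occurs in a tensor power of $V(\lambda)$.

We also need tuples of paths. Fix $r\ge1$, and let $\BB$ be the set of $r$-tuples $b=(b^1,\dots,b^r)$ of steps of a common type. Until further notice, steps are elements of $\BB$. A word is a path if each coordinate is a path, and $J_n$ acts diagonally. We write $x\sim y$ for paths in the same orbit.

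A \emph{wall} is a pair $w=(s,i)$, and $e_w,f_w,\varepsilon_w,\varphi_w,h_w,H_w,\alpha_w$ refer to the colour $i$ in the coordinate $s$. The \emph{depth} of a word is its least height. Its \emph{content} $\ct(x)$ records the weight of each coordinate and the number of steps of each type. In (S), the components of $\BB$ of a given type are indexed by their \emph{ascent vectors} $\mathbf j=(j^1,\dots,j^r)$. Let $L$ be the largest length of a string in $B$, so that $\varepsilon_w,\varphi_w,|h_w|\le L$ on steps.

\subsection{The basic moves}

\begin{lema}\label{lem:comm}
If $x$ and $y$ are paths, then $xy$ and $yx$ are equivalent paths. Hence the equivalence classes of paths form a commutative monoid.
\end{lema}

\begin{proof}
In (C), the commutor sends $u_\kappa\otimes u_{\kappa'}$ to $u_{\kappa'}\otimes u_\kappa$. In (S), a sum of strict partitions is strict, so every shuffle of two row sequences is a row sequence. Thus, when $y$ is switched across $x$, every elementary move is an exchange. In both settings the group element used depends only on the lengths of $x$ and $y$, so it serves all coordinates. Finally, $x\sim x'$ implies $xy\sim x'y$, and therefore also $yx\sim yx'$.
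\end{proof}

The next result shows that near a single wall the generators act as they do in rank one.

\begin{prop}\label{prop:wall}
There is a constant $K\ge 2L$ with the following property. Let $r=1$, and let $xab$ be a path, with $a,b$ steps and $x$ of length $p-1$. Suppose that $H_i(x)\ge0$ and $H_j(x)\ge K$ for all $j\ne i$. Then
\[
t_p(xab)=x\,(e_i^cb)(f_i^ca),\qquad c=\max\bigl(0,\varepsilon_i(a)+\varepsilon_i(b)-H_i(x)\bigr).
\]
In particular, for any $r$, $t_p(xab)=xba$ whenever $x$ has depth at least $K$.
\end{prop}

\begin{proof}
In (C), naturality allows us to replace $x$ by $u_\kappa$, where $\kappa=\wt x$. Let $a\in B(\lambda)$ and $l=\varepsilon_i(a)$. By Theorem \ref{teo:KT}, $\sigma\otimes1$ sends $u_\kappa\otimes a\otimes b$ to $u_\lambda\otimes a^*\otimes b$. Under $\Psi_i$, the element $a^*\otimes b$ of $B(\kappa)\otimes B$ becomes $a_0\otimes y$, where
\[
a_0=(e_i^la)^*,\qquad y=b_i(-l)\otimes\mathbf 1_\kappa\otimes b .
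\]
We have $\varphi_i(b_i(-l)\otimes\mathbf 1_\kappa)=h_i(\kappa)-l\ge0$. So successive applications of $e_i$ to $y$ act $c$ times on $b$, and afterwards on the first factor. Moreover,
\[
\varepsilon_i(e_i^my)=l+c-m\quad(0\le m\le l+c),\qquad e_i^{l+c}y=b_i(0)\otimes\mathbf 1_\kappa\otimes e_i^cb .
\]
For $j\neq i$ and the same $m$, we have $\varepsilon_j(e_i^my)\le L-K$. Only finitely many elements $a_1$ of $B(\infty)$ arise by raising the possible $a_0$. Hence, for large $K$, the operator $e_j$ acts on the left factor of every $a_1\otimes e_i^my$.

It follows that the raising operators act on $a_0\otimes y$ as they do on $a_0\otimes b_i(-l-c)=\Psi_i((f_i^ca)^*)$. A sequence of them that raises $(f_i^ca)^*$ to the highest element of $B(\infty)$ therefore raises $a^*\otimes b$ to $u_\kappa\otimes e_i^cb$. This is a highest weight element, and $a^*\otimes b$ is the element $(f_i^ca)^*$ of its component. A second application of Theorem \ref{teo:KT} gives the formula.

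In (S), let $\kappa$ be the dominant weight of $\mathfrak{sl}_d$ with $h_j(\kappa)=H_j(x)$ for all $j$. For the vector crystal, the formula just proved exchanges two terms, except that it fixes $i,i+1$ at height $0$. This is the elementary move of Section \ref{sub:shifted}. If $K$ is large, it applies throughout the switching of $a$ and $b$. By \eqref{eq:cable} and naturality, the switching is then $\tau_{B(\kappa);B,B}$, to which the computation above applies.
\end{proof}

These moves never take a step out of its component of $\BB$. In (S) we need two moves that do.

\begin{lema}\label{lem:shifted}
In \textup{(S)}, fix a type $k$ and an ascent vector $\mathbf j\ne\mathbf 0$. All steps below have type $k$, and ascent vectors are compared coordinatewise.

1. There are equivalent paths $xab\sim x\tilde b\tilde a$ such that $\tilde a$ has ascent vector $\mathbf j$, $a$ has a strictly smaller one, and all the other steps have ascent vector $\mathbf 0$.

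2. Let $a$ be the highest step with ascent vector $\mathbf j$, and let $xaa$ be a path, where now the steps of $x$ are arbitrary. Then $xaa\sim xa'a''$, where $a'$ or $a''$ has a strictly smaller ascent vector.
\end{lema}

\begin{proof}
1. Let $j=\max_s j^s$. In every coordinate take $x=(1^k)^{N_1}\cdots((j-1)^k)^{N_{j-1}}$, with $N_1\gg\cdots\gg N_{j-1}\gg0$. If $j^s<j$, let $a^s$ be the highest step with $j^s$ ascents and let $b^s=j^k$. These are simply exchanged by switching. If $j^s=j$, let
\[
a^s=12\cdots(j-1)\,j^{\,k-j+1},\qquad b^s=(j+1)\,j^{\,k-1}.
\]
The term $j+1$ moves left until exactly two terms $j$ precede it, where the elementary move is blocked. All other moves are exchanges. The result is $\tilde b^s=j^k$ and $\tilde a^s=12\cdots j\,(j+1)\,j^{\,k-j-1}$, as required.

2. Apply $\eta_{p,p+1}$ to the last two steps. In a coordinate with $j^s=j$, the two new steps have entries at most $j+1$, so each has at most $j$ ascents. If both have $j$ ascents, then both begin with $12\cdots(j+1)$, and their total weight forces both to equal $a^s$. It remains to exclude this when $j\ge1$. The word $a^sa^s$ splits into hook words of lengths $k+1$ and $k-1$, but not into hook words of lengths $k-1$ and $k+1$. So $E_p'$ is defined on this tableau and $F_p'$ is not. By \eqref{eq:primed}, the tableau is not fixed by $\eta_{p,p+1}$.
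\end{proof}

\begin{ex}\label{ex:small}
Consider the shifted tableaux of shape $(2n+1,n-1)$ and weight $(3^n)$ in which each of the letters $2,\dots,n$ occurs once in the second row. Their first step is $111$, and each later step is $211$ or $121$. The element $t_1$ interchanges the two choices for the second step. By Proposition \ref{prop:wall}, every other $t_p$ exchanges two steps. These tableaux therefore form an orbit of size $2^{n-1}$, and the action on this weight space is not transitive for $n\ge3$.
\end{ex}

\begin{ex}\label{ex:parity}
Let $\mathfrak g=\mathfrak{sl}_2\cong\mathfrak{so}_3$, with all weights in $\Lambda$ even. All heights are then even, so Proposition \ref{prop:wall} shows that the number of steps with odd $\varepsilon$ is an invariant. It is not determined by the content: in $B(2)^{\otimes 3}$ it separates the paths with step weights $(2,0,0)$ and $(2,2,-2)$, and it still does so after any path is prefixed to both.
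\end{ex}

In view of this example, we make the following assumption for the rest of the paper:
\begin{equation}\label{eq:spin}
\text{in (C), if }\mathfrak g\cong\mathfrak{so}_{2m+1}\text{ with }m\ge1,\text{ then }\Lambda\text{ contains a spin weight.}
\end{equation}
The numbers $h_i(\alpha_j)$, $j\in I$, are all even only when $\alpha_i$ is the short simple root of $\mathfrak{so}_{2m+1}$. Hence the values of each $h_i$ on $B$ have greatest common divisor $1$, with one exception: (S) with $d=2$ and all types even. We call this the \emph{even case}. In it the greatest common divisor is $2$, and all heights are odd.

\subsection{Rearranging a path}

Put $D=K+3L|\BB|$. A word $y$ is \emph{deep after} a path $x$ if every prefix of $xy$ that contains $x$ has depth at least $D$. Then $xy$ is a path.

\begin{lema}\label{lem:rearr}
If $y$ and $y'$ are rearrangements of each other and both are deep after $x$, then $xy\sim xy'$.
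\end{lema}

\begin{proof}
Let $m$ be their length, and let $N_p,N_p'\in\mathbb N^{\BB}$ count the steps in their prefixes of length $p$. For $0\le j\le m$, put $R_p^j=((m-j)N_p+jN_p')/m$. This vector is weakly increasing in $p$, and it changes by at most $1$ in the supremum norm when $p$ or $j$ increases by $1$. Choose a rearrangement $y^j$ whose prefixes realize all the vectors $\lfloor R^j_p\rfloor$. Then $y^0=y$ and $y^m=y'$, and the count vector of any prefix of $y^j$ is within $1$ of some $R_p^j$.

Transform $y^j$ into $y^{j+1}$ by moving the required steps leftwards into position, one at a time, always using the first available copy. Up to the single step in transit, a prefix of an intermediate word is either a prefix of $y^{j+1}$, or has count vector $\max(A,N)$, where $A$ and $N$ count prefixes of $y^{j+1}$ and $y^j$. So its count vector is within $3$ of some $R_p^j$. By convexity, these prefixes have depth at least $D-3L|\BB|=K$ after $x$ is prefixed. Proposition \ref{prop:wall} realizes every exchange.
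\end{proof}

An arrangement of a multiset $M\in\mathbb N^{\BB}$ of size $m$ is \emph{balanced} if its prefixes realize the vectors $\lfloor pM/m\rfloor$. If the path $x$, and the word $x$ followed by $M$, both have depth at least $2D$, then a balanced arrangement is deep after $x$. In that case we write $\langle x,M\rangle$ for the common class of the paths $xy$, where $y$ is any arrangement of $M$ that is deep after $x$.

We now show how to perform a wall move within such a class, using a restricted supply of steps. Call $X\subseteq\BB$ \emph{full} if it projects onto $B$ in every coordinate. For a full $X$, two walls $w,w'$ are \emph{tied} if $h_w=h_{w'}$ on $X$. A class of tied walls contains at most one wall from each coordinate. Such a class $F$ is \emph{exposed} if some word $z$ in $X$, possibly empty, has $h_w(z)=0$ for $w\in F$ and $h_w(z)>0$ for $w\notin F$.

Write $h_F$ for the common function $h_w$ on $X$, and let $\ell\ge1$ be its maximum. This is the largest length of a $w$-string, for each $w\in F$. Choose $b^\pm\in X$ with $h_F(b^\pm)=\pm\ell$. Then $\varepsilon_w(b^+)=\varphi_w(b^-)=0$ for all $w\in F$.

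\begin{lema}\label{lem:visit}
Let $F$ be an exposed class for a full set $X$. There is a constant $C$ with the following property. Let $x$ be a path of depth at least $C$, and let $m\ge0$ be an integer, which is even in the even case. Put $\gamma_w=H_w(x)-m$, and suppose that $a,b\in\BB$ satisfy
\[
\varepsilon_w(a)\le\gamma_w,\qquad \varepsilon_w(b)\le\gamma_w+h_w(a)\qquad(w\in F).
\]
Put $c_w=\max(0,\varepsilon_w(a)+\varepsilon_w(b)-\gamma_w)$, $\tilde a=\prod_{w\in F}f_w^{c_w}a$ and $\tilde b=\prod_{w\in F}e_w^{c_w}b$. Then
\[
xyab\sim xy\tilde b\tilde a
\]
for some word $y$ in $X$ of length at most $C(m+1)$, and all prefixes of these two paths that contain $x$ have depth at least $2D$.
\end{lema}

\begin{proof}
The set $h_F(X)$ is symmetric, so the values of $h_F$ on words in $X$ form the group $\mathbb Z$, or $2\mathbb Z$ in the even case. Hence there are a word $y_1$ in $X$ of bounded length and an integer $0\le N\le m+1$ such that $y_0=y_1(b^-)^N$ has $h_F(y_0)=-m$. Let $N'$ be a sufficiently large constant multiple of $N+1$, and consider
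\[
x\,z^{N'}y_0\,ab\,(b^+)^N .
\]
After $xz^{N'}$, the heights outside $F$ stay above $2D$, whatever the order of the remaining steps. The heights in $F$ are large up to the end of $y_1$. They then descend to $\gamma_w\ge0$ along the steps $b^-$, which is allowed because $\varphi_w(b^-)=0$. So this word is a path, and Proposition \ref{prop:wall}, applied in each coordinate, replaces $ab$ by $\tilde b\tilde a$.

Since $\varepsilon_w(b^+)=0$ for $w\in F$, the same proposition moves the steps $b^+$ to the left by plain exchanges. We do this on both paths, and obtain the lemma with $y=z^{N'}(b^+)^Ny_0$. Along this word no height falls more than a bounded amount below its value at $x$.
\end{proof}

\section{Stable orbits}\label{sec:stable}

We show that the content becomes a complete invariant once a suitable path is prefixed. Let $\mathcal G$ be the Grothendieck group of the monoid in Lemma \ref{lem:comm}. Thus $[x]=[y]$ in $\mathcal G$ if and only if $v_0x\sim v_0y$ for some path $v_0$.

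\begin{prop}\label{prop:group}
Paths with the same content have the same class in $\mathcal G$.
\end{prop}

\begin{proof}
Fix a path $u$ of depth at least $L$, and put $\chi(b)=[ub]-[u]$. If $xb$ is a path, then $uxb\sim xub$, so $[xb]=[x]+\chi(b)$. Thus $[x]$ is the sum of $\chi$ over the steps of $x$. Every equivalence $xab\sim x\tilde b\tilde a$ gives a relation $\chi(a)+\chi(b)=\chi(\tilde a)+\chi(\tilde b)$.

For $X=\BB$, every single wall $w$ is an exposed class, since the vectors $(h_w(b))_w$ positively span the whole space. For $\varphi_w(a)>0$, put $\Delta_w(a)=\chi(f_wa)-\chi(a)$. Given two such steps $a$ and $a'$, apply Lemma \ref{lem:visit} with $b=f_wa'$ and $\gamma_w=\varepsilon_w(a)+\varepsilon_w(a')$. Then $c_w=1$, so $\Delta_w(a)=\Delta_w(a')$. In the even case this requires $\gamma_w$ to be odd. But then there is a string of length at least $2$, so both parities of $\varepsilon_w(a)$ occur. In all cases $\Delta_w$ is constant.

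Let $o_\lambda$ also denote the step $(o_\lambda,\dots,o_\lambda)$. For $b$ of type $\lambda$, write $\wt b=\wt o_\lambda-\sum_wn_w\alpha_w$, and put $\chi_0(b)=\chi(o_\lambda)+\sum_wn_w\Delta_w$. The sum of $\chi_0$ over a word depends only on its content, so it suffices to show that $\psi=\chi-\chi_0$ vanishes. The function $\psi$ is constant on the components of $\BB$ and is zero at each $o_\lambda$. This finishes (C). In (S), $\psi$ satisfies the same relations as $\chi$, so Lemma \ref{lem:shifted}(1) and induction on the ascent vector give $\psi=0$.
\end{proof}

\begin{teo}\label{teo:stable}
There is a path $v$, depending only on $\BB$, such that any two paths $x$ and $y$ satisfy
\[
vx\sim vy\quad\Longleftrightarrow\quad\ct(x)=\ct(y).
\]
\end{teo}

\begin{proof}
Equality of content is a congruence on $\mathbb N^{\BB}$, and every such congruence is finitely generated \cite{Re}. Represent its generators by pairs of words $(z_j,z_j')$, and let $u$ be a path of depth at least $2D+L\max_j|z_j|$. By Proposition \ref{prop:group}, there is a path $v_0$ with $v_0uz_j\sim v_0uz_j'$ for all $j$. Put $v=v_0u$.

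Let $x$ be a path. The class $\langle v,M\rangle$ is defined for every multiset $M$ of content $\ct(x)$, and it contains $vx$ when $M$ is the multiset of steps of $x$. Suppose that $M=z_j+M_0$ and $M'=z_j'+M_0$, and let $y_0$ be a balanced arrangement of $M_0$. Then $z_jy_0$ and $z_j'y_0$ are deep after $v$, and $vz_jy_0\sim vz_j'y_0$. So $\langle v,M\rangle=\langle v,M'\rangle$. Such replacements connect all multisets of content $\ct(x)$, which proves that equal contents suffice. The converse is clear.
\end{proof}

Call a path \emph{stable} if it is equivalent to $vx$ for some path $x$. Stable paths of the same content are equivalent. We will use the following criterion.

\begin{lema}\label{lem:crit}
Suppose that $M$ contains the steps of $v$, with multiplicity, and that both $x$ and $x$ followed by $M$ have depth at least $2D+L|v|$. Then $\langle x,M\rangle$ is stable.
\end{lema}

\begin{proof}
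Let $y$ be a balanced arrangement of the remaining steps. The class contains $xvy\sim vxy$, and $y$ is deep after $x$, so $xy$ is a path.
\end{proof}

For the rest of this section $r=1$.

\begin{defin}\label{def:regular}
Let $\delta>0$. A content consisting of types $\lambda_1,\dots,\lambda_n$ and a weight $\nu$ is \emph{$\delta$-regular} if every element of $\Lambda$ occurs at least $\delta n$ times and
\[
\nu=\sum_p\wt o_{\lambda_p}-\sum_im_i\alpha_i,\qquad m_i\in\mathbb Z,\quad m_i\ge\delta n,\quad h_i(\nu)\ge\delta n\quad\text{for all }i .
\]
In (S), the inequalities say that $\nu_i-\nu_{i+1}\ge\delta n$ for $1\le i\le d$, where $\nu_{d+1}=0$.
\end{defin}

We fix $\delta$. All estimates below are uniform over the $\delta$-regular contents $\mathbf c$ of length $n$.

Consider the convex hull of $\ct(B)$. Its slice with type frequencies $(q_\lambda)$ is the convex hull of the Weyl orbit of $\sum q_\lambda\wt o_\lambda$. So $\mathbf c/n$ lies in a fixed compact subset of the relative interior. By the moment map theorem \cite[Section 4.2]{Fu}, $\mathbf c/n$ is the mean of $\ct$ under a unique probability measure $\pi$ on $B$ for which $\log\pi$ is a linear function of $\ct$. This measure depends continuously on $\mathbf c/n$, so $\pi(b)\ge\delta'$ for all $b$ and some constant $\delta'>0$.

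Call a word of length $n$ \emph{$\beta$-typical} if, for all $p$ and $b$, the number of occurrences of $b$ among its first $p$ steps is within $\beta n$ of $p\pi(b)$. Put $A=(L|B|+1)/\delta$. Then
\begin{equation}\label{eq:typ}
\text{in a $\beta$-typical word, every prefix of length at least $A\beta n$ has depth at least }\beta n-1 .
\end{equation}

\begin{prop}\label{prop:giant}
Let $\mathbf c$ be $\delta$-regular, and let $n$ be large.

1. For each fixed $\beta>0$, a proportion at least $1-e^{-\beta^2n}$ of the paths of content $\mathbf c$ are $\beta$-typical.

2. For some constant $c>0$, a proportion at least $1-e^{-cn}$ of them are stable.

3. The number of them with any given sequence of types grows exponentially with $n$.
\end{prop}

\begin{proof}
Choose $n$ independent steps with law $\pi$. Every word of content $\mathbf c$ has probability $e^{-n\mathsf H}$, where $\mathsf H$ is the entropy of $\pi$. We claim that the probability of obtaining a path of content $\mathbf c$ is $e^{-o(n)}$.

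The vector $\mathbf c$ lies in the lattice generated by $\ct(B)$, so rounding gives a multiset of content $\mathbf c$ with multiplicities $n\pi(b)+O(1)$. Fix a path $u$ with all $h_i(u)>0$. From the multiset take the steps of $\lceil n^{3/4}\rceil$ copies of $u$, put these copies first, and order the other steps uniformly at random. By Hoeffding's inequality for sampling without replacement \cite{Ho}, with probability tending to $1$ the later prefixes stay within $n^{2/3}$ of a line segment whose endpoints have depth at least $n^{3/4}-1$. They then form a path. There are $e^{n\mathsf H+o(n)}$ orderings, by Stirling's formula, and the claim follows.

By Hoeffding's inequality for independent variables, the random word fails to be $\beta$-typical with probability at most $2n|B|e^{-2\beta^2n}$. This gives (1). For small $\beta$, the part of a $\beta$-typical path after position $\lceil A\beta n\rceil$ contains linearly many copies of each step. So \eqref{eq:typ} and Lemma \ref{lem:crit} give (2). Finally, $J_n$ permutes the sequences of types transitively, so each carries the same number $N$ of paths. Given its types, a word has probability at most $(1-\delta')^n$, since every type has at least two steps. Hence $N(1-\delta')^n\ge e^{-o(n)}$, which is (3).
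\end{proof}

\section{The monodromy group of the giant orbit}\label{sec:main}

We now show that a tuple of distinct stable paths is itself stable. In (C), a diagram automorphism that fixes $\nu$ and every type commutes with the action, and it would give a counterexample. So we call a content \emph{asymmetric} if no non-trivial diagram automorphism fixes $\nu$ and each element of $\Lambda$. In (S), every content is called asymmetric.

\begin{prop}\label{prop:tuple}
Fix $r$ and $\delta$, and let $n$ be large. Let $x^1,\dots,x^r$ be distinct stable paths in $B$ of length $n$, with the same sequence of types and the same $\delta$-regular asymmetric content. Then $(x^1,\dots,x^r)$ is a stable path in $\BB$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples $x_n$ for infinitely many lengths $n$. A \emph{model} consists of an infinite set of these $n$, together with paths $u_n$ and multisets $M_n$, such that:
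\begin{itemize}
\item $x_n\in\langle u_n,M_n\rangle$;
\item $u_n$ has length $o(n)$, and its depth tends to infinity;
\item $M_n/n$ converges, and the support of the limit is full.
\end{itemize}
We call this support the \emph{support} of the model.

Models exist. Let $\beta_n$ tend to $0$ sufficiently slowly. By Proposition \ref{prop:giant}, the proportion of stable paths that are not $\beta_n$-typical is less than $1/r$. A uniformly random element of the finite permutation group induced by $J_n$ sends each coordinate of $x_n$ to a uniformly random stable path of the same content. So some element makes all $r$ coordinates $\beta_n$-typical. Cut the resulting path at position $\lceil A\beta_nn\rceil$, use \eqref{eq:typ}, and pass to a subsequence.

Let $X$ be maximal among the supports of models. Let $Y\supseteq X$ be the set of steps that occur in infinitely many $M_n$ in some model with support $X$. We will prove that $X=\BB$. By Lemma \ref{lem:crit}, this is a contradiction.

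We repeatedly use the following \emph{exchange principle}. Take a model with support $X$. Suppose that, for infinitely many $n$, there is a word $y_nab$ of length $o(n)$, drawn from $M_n$, such that $u_ny_nab\sim u_ny_n\tilde b\tilde a$ and all prefixes of both paths that contain $u_n$ have depth at least $2D$. Appending a balanced arrangement of the unused steps, we see that $a,b$ may be replaced by $\tilde a,\tilde b$ in $M_n$. Hence $\tilde a,\tilde b\in Y$. If $a,b\in X$, the replacement can be repeated $\lfloor\beta n\rfloor$ times for a small $\beta>0$, because $y_n$ is not consumed. This gives a model with support $X\cup\{\tilde a,\tilde b\}$, so $\tilde a,\tilde b\in X$.

The principle applies to the moves of Lemma \ref{lem:visit} with $x=u_n$, or with $x=u_ng$ for one step $g$ of $M_n$, since we will only need $m=O(|u_n|)$. Below, ties and exposed classes refer to $X$.

\smallskip
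\emph{Step 1. Let $F$ be exposed. In any model with support $X$, the height $H_w(u_n)$ is independent of $w\in F$ for large $n$. So is $h_w(g)$, for each $g\in Y$.}

Otherwise, for $x=u_n$ or $x=u_ng$, the heights $H_w(x)$, $w\in F$, are not all equal for infinitely many $n$. We may assume that the set of walls where they are least does not depend on $n$. Apply Lemma \ref{lem:visit} with $a=b^+$, $b=b^-$ and $\min_w\gamma_w=\ell-1$. This is permitted in the even case, where $\ell$ is even. Then $c_w=1$ for some $w\in F$ and $c_w=0$ for the others. So $h_w(\tilde a)=\ell-2c_w$ is not constant on $F$, although $\tilde a\in X$. This is impossible.

\smallskip
\emph{Step 2. Let $F$ be exposed. On $Y$, the functions $\varepsilon_w$ and $\varphi_w$ are independent of $w\in F$. Both $X$ and $Y$ are closed under $e_F=\prod_{w\in F}e_w$ and $f_F=\prod_{w\in F}f_w$, where these are defined.}

By Step 1, we may give all the $\gamma_w$ any common value $\gamma\ge0$, which must be odd in the even case. Taking $a=b^+$, $b=b^-$ and $\gamma=\ell-1$ shows that $f_Fb^+$ and $e_Fb^-$ lie in $X$.

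Let $a\in Y$. If $\varphi_w(a)=0$ for all $w\in F$, then $\varepsilon_w(a)=-h_w(a)$ is constant on $F$. Otherwise put $q=\max_{w\in F}\varepsilon_w(a)$, so that $q+h_w(a)\ge1$ for $w\in F$. Choose $b\in\{b^-,e_Fb^-\}$ with $\varepsilon_w(b)\ge1$ such that $\gamma=q+\varepsilon_w(b)-1$ is a permitted value. Lemma \ref{lem:visit} applies, with $c_w=1$ if $\varepsilon_w(a)=q$ and $c_w=0$ otherwise. As $\tilde a\in Y$, Step 1 forces all $c_w$ to be equal. So $\varepsilon_w(a)$ and $\varphi_w(a)$ are constant on $F$. Moreover $f_Fa=\tilde a$ lies in $Y$, and it lies in $X$ if $a$ does.

For $e_F$, let $b\in Y$ have $\varepsilon_w(b)\ge1$. Use the same move with $a\in\{b^+,f_Fb^+\}$, chosen so that $\varphi_w(a)\ge1$ and $\gamma=\varepsilon_w(a)+\varepsilon_w(b)-1$ is permitted.

\smallskip
\emph{Step 3. Every class of tied walls is exposed.}

Let $\mathcal C$ be the cone spanned by the vectors $(h_w(b))_w$, for $b\in X$. By regularity, the limit of $M_n/n$ gives a point of its relative interior with all coordinates positive. If $h_w$ and $h_{w'}$ are proportional on $X$, the ratio is therefore positive. It equals $1$, since their values have the same greatest common divisor.

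We claim that a point of $\mathcal C$ which is non-negative on the exposed walls is non-negative on all walls. If not, we can perturb it to a rational point $Q$ of the relative interior that is positive on the exposed walls and negative on some wall. Let $P$ be a rational point of the relative interior with all coordinates positive. For generic $Q$, the coordinates that vanish first along the segment from $P$ to $Q$ are proportional on $\mathcal C$, so they form one class of tied walls. A multiple of the point where they vanish comes from a word in $X$. So this class is exposed. But the exposed coordinates are positive on the whole segment, which proves the claim.

Now suppose that the class of $(s,i)$ is not exposed. Take $b\in X$ such that $b^s$ is the lowest element in the component of some $o_\lambda$. Apply the operators $e_F$, for exposed $F$, as long as possible. The result lies in $X$, and by the claim its coordinate $s$ has dominant weight. This weight is obtained from the lowest weight without adding $\alpha_i$. Its $\alpha_i$-coefficient is therefore negative, because the inverse Cartan matrix has positive entries; in (S) we use $\mathfrak{sl}_d$-weights here. For the same reason, a dominant weight has no negative coefficient. This is a contradiction.

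\smallskip
\emph{Step 4. If a wall of the coordinate $s$ is tied to a wall of the coordinate $s'\ne s$, then $(s,i)$ is tied to $(s',i)$ for all $i$, and $b^s=b^{s'}$ for all $b\in Y$.}

Let $(s,i)$ be tied to $(s',i')$, and let $F$ be the class of $(s,j)$. The operator $f_F$ is defined on some step of $X$, and it changes $h_{(s,i)}$ by $-h_i(\alpha_j)$. By Step 2 it changes $h_{(s',i')}$ by the same amount. If $j$ is adjacent to $i$, then $F$ must contain a wall $(s',j')$. Whenever it does, $h_{i'}(\alpha_{j'})=h_i(\alpha_j)$. The Dynkin diagram is connected, so we obtain a diagram automorphism $\theta$ such that $(s,j)$ is tied to $(s',\theta j)$ for all $j$.

For each $\lambda\in\Lambda$, take $b\in X$ with $b^s=o_\lambda$. By Step 2, $b^{s'}$ is a highest step of type $\lambda$, and $h_{\theta j}(b^{s'})=h_j(o_\lambda)$. In (C), this says that $\theta$ fixes $\lambda$. By Step 1 it also fixes the weight of the coordinates of $x_n$, for large $n$ in the model. So $\theta=1$ by asymmetry. In (S), $\theta\ne1$ would give $d\ge3$ and $b^{s'}=(d-1)^\lambda$, which is not highest. So again $\theta=1$.

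Finally, by Step 2 the coordinates $s$ and $s'$ of any $b\in Y$ are raised by the same operators to highest steps. These have the same type and the same weight, so they are equal. Hence $b^s=b^{s'}$.

\smallskip
\emph{Step 5. No two distinct walls are tied, and $X=\BB$.}

By Steps 2 and 3, $X$ contains a highest step of each type $\lambda$. In (C) this step is $(o_\lambda,\dots,o_\lambda)$. In (S), if its ascent vector is not $\mathbf 0$, then Lemma \ref{lem:shifted}(2) with $x=u_n$ and the exchange principle give a step of $X$ with a smaller ascent vector. We raise that step and repeat, until we reach $(o_\lambda,\dots,o_\lambda)$. By Steps 2 and 4, $X$ then contains $(b,\dots,b)$ for every $b$ in the component of $o_\lambda$.

Consequently there is a path $u$ in $X$ with all $h_w(u)>0$. Let $u_n'$ consist of $\lfloor\sqrt n\rfloor$ copies of $u$. Arrange $M_n$ so that it begins with $u_n'$, and use $u_nu_n'\sim u_n'u_n$. This gives a model with support $X$ whose initial paths are the $u_n'$. For large $n$ in it, $x_n$ is thus equivalent to a path with all steps in $Y$. If two distinct walls were tied, two coordinates of this path would coincide, by Step 4. This is impossible, because the coordinates of $x_n$ are distinct.

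So $X$ is closed under every $e_w$ and $f_w$, and it is a union of components of $\BB$. In (C) this gives $X=\BB$. In (S), $X$ contains the components with ascent vector $\mathbf 0$. Prefix $u_n$ to the equivalence of Lemma \ref{lem:shifted}(1), which Lemma \ref{lem:comm} allows. The exchange principle and induction on the ascent vector then give $X=\BB$.
\end{proof}

\begin{teo}[Main result]\label{teo:main}
Fix $\delta>0$, and let $S$ be one of the following sets.

\textup{(S)} Fix $d\ge2$ and $k\ge1$. Let $\nu$ be a strict partition with $d$ parts, such that $\nu_i-\nu_{i+1}\ge\delta n$ for $1\le i\le d$. Let $\mu\in\{1,\dots,k\}^n$ have sum $|\nu|$, and suppose that each value occurring in $\mu$ occurs at least $\delta n$ times. Let $S$ be the set of tableaux of weight $\mu$ in the shifted tableau crystal $\mathcal B(\nu,n)$.

\textup{(C)} Fix a simple Lie algebra $\mathfrak g$ and a finite set $\Lambda$ of non-zero dominant weights satisfying \eqref{eq:spin}. Let $\lambda_1,\dots,\lambda_n\in\Lambda$ and $\nu$ form a $\delta$-regular asymmetric content. Let $S$ be the set of highest weight elements of weight $\nu$ in $B(\lambda_1)\otimes\cdots\otimes B(\lambda_n)$.

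There are constants $c>0$ and $n_0$, depending only on the fixed data, such that for $n\ge n_0$ the pure cactus group $PJ_n$ has an orbit $\Omega\subseteq S$ with
\[
|\Omega|\ge(1-e^{-cn})\,|S| ,
\]
and the group it induces on $\Omega$ is the alternating or the symmetric group of $\Omega$.
\end{teo}

\begin{proof}
In (S), let $\Lambda$ be the set of values of $\mu$. There are finitely many possibilities for it, so we may regard it as fixed. In both settings, $S$ is the set of paths with a given $\delta$-regular content and a given sequence of types. Let $\Omega$ be the set of stable paths in $S$. The group $J_n$ preserves stability and permutes the sequences of types transitively. So Proposition \ref{prop:giant} gives the bound on $|\Omega|/|S|$, and it shows that $|\Omega|$ grows exponentially.

Let $G\le J_n$ be the stabilizer of the sequence of types. By Proposition \ref{prop:tuple} and Theorem \ref{teo:stable}, with $r=6$, any two $6$-tuples of distinct elements of $\Omega$ are related by an element of $J_n$. This element necessarily lies in $G$. Thus $G$ is $6$-transitive on $\Omega$. By the classification of finite simple groups, a $6$-transitive finite permutation group is alternating or symmetric \cite{Ca}.

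The subgroup $PJ_n$ is normal in $G$, of index at most $n!$, and $n!<|\Omega|!/2$ for large $n$. Its image is therefore a non-trivial normal subgroup of the image of $G$, so it contains the alternating group of $\Omega$.
\end{proof}

By \cite{HKRW}, the eigenlines of the Gaudin algebras on the singular vectors of weight $\nu$ in $V(\lambda_1)\otimes\cdots\otimes V(\lambda_n)$ form a covering of the real moduli space $\overline M_{0,n+1}(\mathbb R)$. Its monodromy is the action of $PJ_n$ on $S$. We obtain the following consequence.

\begin{cor}
In case \textup{(C)} of Theorem \ref{teo:main}, one connected component of the real Gaudin covering contains a proportion at least $1-e^{-cn}$ of the sheets. The monodromy group of this component is alternating or symmetric.
\end{cor}

\end{document}
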